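\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\les}{\lesssim_*}

\begin{document}

\title{The Distances to Singularity and to Stability of Linear Descriptor Systems are NP-hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two nearness problems behind robust feedback design are studied: the distance from a matrix pencil to the singular pencils, and the distance from a matrix or matrix pair to the stable ones. It is shown that in dimension $n$ both are NP-hard to approximate within a factor $2^{n^\alpha}$, for every fixed $\alpha$. For integer entries of polynomial size, the distance to singularity is still NP-hard to approximate within a factor $n^\alpha$. For port-Hamiltonian descriptor systems the limit of efficient computation is determined. One singular value $\gamma$ encloses the distance to singularity of a normalized system between $\gamma^2/32$ and $\gamma$, and unless P${}={}$NP no polynomial-time algorithm gives such an enclosure with an exponent smaller than two. The same holds for the largest distance that can be reached by structure preserving output feedback.
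\end{abstract}

\section{Introduction}

We study how far a descriptor system
\begin{equation}\label{dae}
E\dot x=Ax+Bu,\qquad y=Cx,\qquad E,A\in\C^{n,n},
\end{equation}
is from losing regularity, and how far an unstable system is from being stable. We write $\|\cdot\|$ for the Euclidean and the spectral norm, $\|\cdot\|_F$ for the Frobenius norm, $|\cdot|_\infty$ for the largest modulus of an entry, and $e_i$ for the unit vectors.

The pencil $\lambda E-A$ is \emph{singular} if its determinant vanishes identically, and \emph{regular} otherwise. We call it \emph{stable} if it is regular and its finite eigenvalues have negative real part. The \emph{distance to singularity} and the \emph{distance to stability} are
\begin{align*}
\delta(E,A)&=\min\{\|[\Delta_E\ \ \Delta_A]\|_F:\ \lambda(E+\Delta_E)-(A+\Delta_A)\text{ is singular}\},\\
\beta(E,A)&=\inf\{\|[\Delta_E\ \ \Delta_A]\|_F:\ \lambda(E+\Delta_E)-(A+\Delta_A)\text{ is stable}\}.
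\end{align*}
For a single matrix, $\beta(A)$ is defined like $\beta(I,A)$, but with $\Delta_E=0$.

Whether $\delta(E,A)=0$ is decided by $n+1$ determinants. The computation of $\delta(E,A)$ itself was posed by Byers, He and Mehrmann \cite{BHM} in 1998. Since then bounds, low rank formulas and local optimization methods have been developed, see \cite{MMW15,GLM,DB,DNN}. The situation for $\beta$ is similar \cite{ONV,GS,GMS,NP}, although the opposite distance, from a stable matrix to the unstable ones, can be computed by bisection \cite{Bye}. None of these methods is known to find the global minimum in polynomial time.

Hardness results are classical when the perturbation is constrained entry by entry \cite{PR,Nem,BT}. Recently, static output feedback stabilization was also shown to be NP-hard \cite{Lof,ACNT,BS,Liu}. In these problems the admissible perturbations are part of the input. For $\delta$ and $\beta$ every perturbation is admissible and the norm is unitarily invariant. We are not aware of an earlier hardness result for either distance.

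We prove that neither distance can be approximated in polynomial time, even within an exponential factor, unless P${}={}$NP. The link to feedback is a scaling. If one block row and one block column are multiplied by a small number $t$, then a perturbation of size between $t^2$ and $t$ acts like an output feedback in one block and is small everywhere else. The main work is to construct systems for which the existence of a singularizing feedback is hard to decide, and for which a negative answer survives unbounded gains, derivative feedback and errors in all other coefficients.

\subsection{Port-Hamiltonian descriptor systems}

A \emph{port-Hamiltonian descriptor (pHDAE) system} is a system \eqref{dae} with
\begin{equation}\label{ph}
E=E^H\ge0,\quad A=J-R,\quad J=-J^H,\quad R=R^H\ge0,\quad C=B^H .
\end{equation}
After a change of input coordinates we may assume that $B$ has fewer than $n$ orthonormal columns, the case of $n$ independent inputs being of no interest here. Proportional and derivative output feedback leads to the pair $(E+BKB^H,A-BFB^H)$. The feedback is \emph{structure preserving} if this pair again satisfies \eqref{ph}.

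Chu and Mehrmann \cite{CM} give rank conditions under which such a feedback yields a regular, asymptotically stable system of index at most one. They raise the question of achieving this robustly, and note that it calls for efficiently computable distances, among them the distance to singularity. If the \emph{perturbations} also have to preserve \eqref{ph}, then singularity amounts to a common kernel of $E$, $J$ and $R$, and the distance can be estimated well \cite{MMW21,GM}. We allow general perturbations, such as rounding errors, and set
\[
\delta_B(E,A)=\sup\{\delta(E+BKB^H,A-BFB^H):\ (K,F)\text{ is structure preserving}\}.
\]

\subsection{Problem statements}

The data are rational matrices in binary notation. An algorithm \emph{approximates $\delta$ within the factor $f$} if it returns a number $\omega$ with $\delta\le\omega\le f\delta$. We ask how accurately the following problems can be solved in polynomial time.

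\medskip\noindent
\textbf{Problem 1} (Distance to singularity): Compute $\delta(E,A)$.

\smallskip\noindent
\textbf{Problem 2} (Robust regularization by output feedback): Compute $\delta(E,A)$ and $\delta_B(E,A)$ for a pHDAE system.

\smallskip\noindent
\textbf{Problem 3} (Distance to stability): Compute $\beta(A)$ and $\beta(E,A)$.

\medskip
The answers are Theorem~\ref{thm:general}, Theorem~\ref{thm:bound} with Corollary~\ref{cor:ph}, and Theorem~\ref{thm:stable}. All hard instances are real. Our upper bounds for them use real perturbations of $A$ alone, while our lower bounds admit complex perturbations of $E$ and $A$. The hardness results therefore cover the real and the complex problems, with $E$ perturbed or fixed. They also cover the spectral norm, and every other norm that agrees with $\|\cdot\|_F$ up to a factor polynomial in $n$.

\section{Test subspaces}\label{sec:test}

Let $W\in\{0,1\}^{r,q}$ have exactly four ones in each row. We call $W$ \emph{feasible} if
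\[
Wz=0\quad\text{for some } z\in\{-1,1\}^q .
\]
Deciding feasibility is NP-hard. Indeed, one-in-three satisfiability without negations is NP-complete \cite{Sch}, \cite[Problem LO4]{GJ}, and a clause becomes the equation $z_i+z_j+z_k+z_q=0$ with an extra variable $z_q$, which we may take to be $1$. We put
\[
\ell=q+r,\qquad p=q(q-1),\qquad N=p+2 .
\]
We write $a\lesssim b$ if $a\le\ell^cb$, and $a\les b$ if $a\le2^{\ell^c}b$, where $c$ is an absolute constant. In particular, $c$ does not depend on $W$, on the scale $t$ used below, or on any perturbation.

A vector $a\in\C^N$ will describe two complex symmetric $q\times q$ matrices $X',X''$, each with constant diagonal. The coordinates $a_1,\dots,a_p$ list their entries above the diagonal, starting with $a_1=X'_{12}$ and $a_2=X'_{13}$. The coordinates $a_{p+1}$ and $a_{p+2}$ are the diagonal values of $X'$ and $X''$. Set
\[
S(a)=\mat{X'&0\\0&\diag(WX'e_1)\\X''&0\\0&\diag(WX''e_1)}\in\C^{2\ell,\ell}.
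\]
This matrix is linear in $a$, and $|a|_\infty\le|S(a)|_\infty\le4|a|_\infty$. Encoding a combinatorial problem by the matrices of rank one in a subspace is a standard device, see \cite{BFS,HL}. We need a quantitative form of it.

\begin{lemma}\label{lem:rank}
Let $W$ be infeasible. Then $|S(a)-Y|_\infty\ge|a|_\infty/108$ for all $a\in\C^N$ and all $Y$ of rank at most one.
\end{lemma}

\begin{proof}
Scale so that $|a|_\infty=1$. Let $X\in\{X',X''\}$ have an entry of modulus one, and let $x_0$ be its diagonal value. Let $\omega$ be the largest modulus of a $2\times2$ minor of $S(a)$. The numbers $x_0^2-X_{ij}^2$ for $i\ne j$ and $x_0(WXe_1)_j$ are such minors. In particular, $|x_0|^2\ge1-\omega$.

Choose signs $z_i$ with $|X_{i1}+z_ix_0|\ge|x_0|$. Then $|x_0|\,|X_{i1}-z_ix_0|\le\omega$, and hence $|x_0|^2|Wz|_\infty\le5\omega$. Since $Wz$ is a nonzero integer vector, $\omega\ge1/6$. If $\varepsilon=|S(a)-Y|_\infty\le1$, then $\omega\le16\varepsilon+2\varepsilon^2\le18\varepsilon$, because the minors of $Y$ vanish.
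\end{proof}

For $\xi\in\C^{2\ell}$ and $\zeta,\zeta'\in\C^\ell$ define $v(\xi,\zeta)\in\C^N$ and $V_0\in\C^{N,2}$ by
\[
a^Tv(\xi,\zeta)=\xi^TS(a)\zeta\quad\text{for all }a,\qquad
V_0(\xi,\zeta,\zeta')=[\,v(\xi,\zeta)\ \ v(\xi,\zeta')\,].
\]
A \emph{test triple} is a triple $(\xi,e_k,e_l)$ in which $\xi$ is a unit vector $e_i$ or a sum $e_i+e_j$ with $i\neq j$.

\begin{lemma}\label{lem:two}
\begin{itemize}
\item[i)] If $W$ is feasible, then there is $D_0\in\{0,\pm1\}^{2,p}$ such that $[D_0\ \ I_2]V_0(\xi,\zeta,\zeta')$ is singular for all $\xi,\zeta,\zeta'$.
\item[ii)] If $W$ is infeasible and $Q\in\C^{2,N}$ has orthonormal rows, then $|\det QV_0|\ge1/(432N)$ at some test triple.
\end{itemize}
\end{lemma}

\begin{proof}
i) Let $Wz=0$ with $z\in\{-1,1\}^q$. Let $a$ describe $(X',X'')=(zz^T,0)$ and let $b$ describe $(0,zz^T)$. The matrix with rows $a^T,b^T$ has the form $[D_0\ \ I_2]$. With $\hat z=[z^T\ 0]^T\in\C^\ell$, the nonzero halves of $S(a)$ and $S(b)$ equal $\hat z\hat z^T$. So $[D_0\ \ I_2]v(\xi,\zeta)$ is $\hat z^T\zeta$ times a vector that depends only on $\xi$.

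ii) Let $a^T,b^T$ be the rows of $Q$, and let $\kappa$ be the maximum of $|\det QV_0|$ over the test triples. Let $S_{ik}$ be an entry of $S=S(a)$ of largest modulus, so that $|S_{ik}|\ge N^{-1/2}$. Subtract a multiple of $a$ from $b$ to obtain $\tilde b$ such that $T=S(\tilde b)$ has $T_{ik}=0$. Then $\|\tilde b\|\ge1$, and
\[
\det QV_0(\xi,e_k,e_l)=(\xi^TS)_k(\xi^TT)_l-(\xi^TS)_l(\xi^TT)_k .
\]
The choice $\xi=e_i$ gives $|S_{ik}T_{il}|\le\kappa$. For $j\ne i$, polarization with $e_i$, $e_j$ and $e_i+e_j$ gives
\[
|S_{ik}T_{jl}+S_{jk}T_{il}-S_{il}T_{jk}|\le3\kappa .
\]
Since $|S_{jk}|\le|S_{ik}|$, it follows that $|S_{ik}T_{jl}-S_{il}T_{jk}|\le4\kappa$ for all $j$ and $l$. Thus $T$ differs entrywise by at most $4\kappa\sqrt N$ from the matrix $[T_{jk}S_{il}/S_{ik}]_{j,l}$, whose rank is at most one. Lemma~\ref{lem:rank} yields $4\kappa\sqrt N\ge N^{-1/2}/108$.
\end{proof}

A pHDAE system has as many inputs as outputs, so we also need a version with $p$ columns in $\C^{2p}$. The extra columns come from the next lemma. Its matrices are similar to the rank extractors of Gabizon and Raz \cite{GR}, but we need a lower bound for the determinant.

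\begin{lemma}\label{lem:pad}
Let $1\le k<m$ and $\rho=m^{3m^2}$. For $j=1,\dots,2m^2$ let $Z_j$ be the $m\times k$ matrix with entries $\rho^{ji}\,i^{l-1}$, $1\le i\le m$, $1\le l\le k$. If $Q\in\C^{k,m}$ has orthonormal rows, then $|\det QZ_j|\ge2^{-m}$ for some $j$.
\end{lemma}

\begin{proof}
See the Appendix.
\end{proof}

Append $p-2$ zero rows to $V_0$. For $\theta=(\xi,\zeta,\zeta',Z)$ with $Z\in\C^{2p,p-2}$ put
\[
V(\theta)=[\,V_0(\xi,\zeta,\zeta')\ \ Z\,]\in\C^{2p,p}.
\]
Let $\Theta$ consist of all $\theta$ formed from a test triple and one of the matrices $Z_j$ for $m=2p$, $k=p-2$. This list can be written down in polynomial time.

\begin{corollary}\label{cor:test}
\begin{itemize}
\item[i)] If $W$ is feasible, then there is $D_*\in\{0,\pm1\}^{p,p}$ such that the first two columns of $[D_*\ \ I_p]V(\theta)$ are linearly dependent for all $\theta$.
\item[ii)] If $W$ is infeasible and $Q\in\C^{p,2p}$ has orthonormal rows, then $1\les\max_{\theta\in\Theta}|\det QV(\theta)|$.
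\end{itemize}
\end{corollary}

\begin{proof}
For i), append zero rows to $D_0$. For ii), note that the row space of $Q$ meets the space of vectors supported on the first $N=p+2$ coordinates in dimension at least two. After a unitary transformation from the left, the first two rows of $Q$ lie in this intersection. By Lemma~\ref{lem:two}, there is a test triple for which the product of the two singular values of $QV_0$ is at least $1/(432N)$. After a second unitary transformation, the last $p-2$ rows $Q'$ of $Q$ satisfy $Q'V_0=0$. Then $|\det QV(\theta)|\ge|\det Q'Z_j|/(432N)$, and Lemma~\ref{lem:pad} applies.
\end{proof}

Finally, we record how gains of arbitrary size are normalized. For $D\in\C^{m,k}$ let
\[
\Gamma(D)=\det(I+DD^H)^{1/2},\qquad Q(D)=(I+DD^H)^{-1/2}[D\ \ I].
\]
The rows of $Q(D)$ are orthonormal, and for $V\in\C^{k+m,m}$ we have
\begin{equation}\label{norm}
|\det([D\ \ I]V)|=\Gamma(D)\,|\det Q(D)V| .
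\end{equation}

\begin{lemma}\label{lem:ker}
If $[D\ \ I]y=0$ and $\|y-Vw\|\le\varepsilon\|w\|$ with $w\ne0$, then $|\det([D\ \ I]V)|\le\varepsilon\,\Gamma(D)\|V\|^{m-1}$.
\end{lemma}

\begin{proof}
The smallest singular value of $Q(D)V$ is at most $\varepsilon$, and the others are at most $\|V\|$.
\end{proof}

\section{The distance to singularity of general pencils}\label{sec:general}

We first treat Problem 1, with data of ordinary size. The integers
\begin{equation}\label{sidon}
g_i=i+4\ell i^2,\qquad i=1,\dots,2\ell,
\end{equation}
have the property that $g_i+g_j$ determines the unordered pair $\{i,j\}$, also when $i=j$. Indeed, reduction modulo $4\ell$ gives $i+j$, and then $i^2+j^2$ is known as well.

\begin{theorem}\label{thm:general}
For every $\alpha\in\mathbb N$ it is NP-hard to approximate $\delta(E,A)$ within the factor $n^\alpha$. This holds even for integer matrices whose entries are bounded by a polynomial in $n$.
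\end{theorem}

\begin{proof}
With $g=2g_{2\ell}+1$, substitute
\[
\xi_i=\mu^{g_i},\qquad\zeta_k=\mu^{kg},\qquad\zeta'_l=\mu^{l(\ell+1)g}
\]
into $V_0$. The result is a matrix polynomial $V_0(\mu)$ with coefficients in $\{0,1\}$. Distinct monomials $\xi_i\xi_j\zeta_k\zeta'_l$ become distinct powers of $\mu$. Let $d-1$ be the degree of $V_0(\lambda^3)$ and write
\[
V_0(\lambda^3)=\mat{C_1\\C_2}\Psi(\lambda),\qquad
\Psi(\lambda)=[\,I_2\ \ \lambda I_2\ \cdots\ \lambda^{d-1}I_2\,]^T,
\]
where $C_1$ has $p$ rows and $C_2$ has two. The $(2d-2)\times2d$ pencil $L(\lambda)=\lambda[I\ \ 0]-[0\ \ I]$ satisfies $L\Psi=0$. For $0<t\le1$ consider
\[
\lambda E-A=\mat{L(\lambda)&0\\C_1&-tI_p\\tC_2&0}.
\]
This pencil is square, and its size $n=2d+p$ satisfies $\ell\le n\lesssim1$.

Let $W$ be feasible. Replace the lower right block by $t^2D_0$. For each $\lambda$, Lemma~\ref{lem:two} gives $w\ne0$ with $(D_0C_1+C_2)\Psi(\lambda)w=0$. Then $(t\Psi w,\,C_1\Psi w)$ is a nonzero null vector of the modified pencil. Hence $\delta(E,A)\le2p\,t^2$.

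Let $W$ be infeasible. Suppose that adding a pencil $\Delta(\lambda)=[\Delta_{ij}(\lambda)]$ of size $\tau t$ makes $\lambda E-A$ singular. We show that $1\lesssim\tau$. For $|\lambda|=1$ write a null vector as $(tx,u)$ with $\|(x,u)\|=1$. The three block rows give
\[
\|L(\lambda)x\|\le2\tau,\qquad\|C_1x-u\|\le2\tau,\qquad
(C_2+t^{-1}\Delta_{31})x+D(\lambda)u=0,
\]
where $D(\lambda)=t^{-2}\Delta_{32}(\lambda)$. We use no bound for the pencil $D(\lambda)$.

Let $w$ consist of the first two entries of $x$. Then $\|x-\Psi(\lambda)w\|\lesssim\tau$, and $y=(u,\,(C_2+t^{-1}\Delta_{31})x)$ satisfies
\[
[D(\lambda)\ \ I]y=0,\qquad\|y-V_0(\lambda^3)w\|\lesssim\tau .
\]
Moreover, $1\lesssim\|w\|+\tau$. So either $1\lesssim\tau$ already, or $1\lesssim\|w\|$ for every $\lambda$ on the unit circle. In the second case let $\lambda_*$ maximize $\Gamma(D(\lambda))$ on the circle. By Lemma~\ref{lem:ker},
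\[
|\det([D(\lambda)\ \ I]V_0(\lambda^3))|\lesssim\tau\,\Gamma(D(\lambda_*)),\qquad|\lambda|=1 .
\]

Now fix $\mu$ with $|\mu|=1$. The polynomial $\lambda\mapsto\det([D(\lambda)\ \ I]V_0(\mu))$ has degree at most two and obeys this bound at the three cube roots of $\mu$. Up to a factor three it therefore obeys it at $\lambda_*$. With $Q=Q(D(\lambda_*))$ and \eqref{norm} we obtain $|\det QV_0(\mu)|\lesssim\tau$ on the whole unit circle. The coefficients of this polynomial in $\mu$ satisfy the same bound, and they are the coefficients of $\det QV_0(\xi,\zeta,\zeta')$. The value at a test triple is a sum of at most three of them. Lemma~\ref{lem:two} now gives $1\lesssim\tau$.

Thus $t\lesssim\delta(E,A)$ if $W$ is infeasible, and $\delta(E,A)\le2p\,t^2$ if it is feasible. If $1/t$ is a sufficiently high fixed power of $n$, these bounds differ by more than the factor $n^\alpha$. The matrices $E/t$ and $A/t$ have entries in $\{0,\pm1,\pm1/t\}$.
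\end{proof}

\section{Robust regularization of port-Hamiltonian systems via output feedback}\label{sec:ph}

For Problem 2 we begin with what can be computed. Define
\[
\gamma_B=\min\left\{\left\|\mat{E\\A}x\right\|:\ \|x\|=1,\ B^Hx=0\right\},
\]
and let $\gamma$ be the same minimum without the constraint $B^Hx=0$. Both numbers are singular values, so they can be computed to any fixed relative accuracy in polynomial time.

\begin{theorem}\label{thm:bound}
For a pHDAE system with $\|E\|\le1$ and $\|A\|\le1$ we have
\[
\frac{\gamma^2}{32}\le\delta(E,A)\le\gamma,\qquad
\frac{\gamma_B^2}{32}\le\delta(E,A-BB^H)\le\delta_B(E,A)\le\gamma_B .
\]
\end{theorem}

\begin{proof}
The first statement is the second one for an empty matrix $B$. If $x$ is a unit vector with $B^Hx=0$, then feedback changes neither $Ex$ nor $Ax$. The perturbation $(-Exx^H,-Axx^H)$ puts $x$ into the kernel of both closed loop matrices. Hence $\delta_B\le\gamma_B$.

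Let $M=E-A+BB^H$ have the smallest singular value $\sigma=\|Mx\|$, with $\|x\|=1$. A singular pencil is singular at $\lambda=1$, so $\delta(E,A-BB^H)\ge\sigma/\sqrt2$. It suffices to show that $\gamma_B^2\le22\sigma$. Since $\gamma_B^2\le2$, we may assume that $\sigma\le1/4$. We have
\[
\|Ex\|^2+\|B^Hx\|^2\le x^HEx+\|B^Hx\|^2\le\Re(x^HMx)\le\sigma ,
\]
and so $\|Ax\|\le\sigma+2\sqrt\sigma\le\frac52\sqrt\sigma$. The vector $\tilde x=x-BB^Hx$ lies in the kernel of $B^H$ and satisfies $\|\tilde x\|^2\ge3/4$, $\|E\tilde x\|\le2\sqrt\sigma$ and $\|A\tilde x\|\le\frac72\sqrt\sigma$. This gives $\gamma_B^2\le\frac43\cdot\frac{65}4\sigma\le22\sigma$.
\end{proof}

In particular, the feedback $u=-y$ reaches at least $\delta_B^2/32$. These elementary bounds leave a gap between $\gamma^2$ and $\gamma$. The next theorem shows that it is hard to decide even at which end of this gap the distance lies.

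\begin{theorem}\label{thm:ph}
Fix $\alpha\in\mathbb N$ and $0<\eta<1/2$. From $W$ one can compute in polynomial time a rational number $t>0$ and a single input pHDAE system with rational coefficients, such that
\[
\|E\|\le1,\quad\|A\|\le1,\quad R>0,\quad t^\eta\le2^{-n^\alpha},\quad t^{1+\eta}\le\gamma\le\gamma_B\le t,
\]
and such that the following holds.
\begin{itemize}
\item[i)] If $W$ is feasible, then $\delta(E,A)\le\delta_B(E,A)\le t^{2-\eta}$.
\item[ii)] If $W$ is infeasible, then $\delta_B(E,A)\ge\delta(E,A)\ge t^{1+\eta}$.
\end{itemize}
The system is regular, of index one and asymptotically stable.
\end{theorem}

\begin{proof}
The inequality $\delta\le\delta_B$ holds because the zero feedback is admissible.

\emph{Step 1: a curve through the test subspaces.} Let $h=(p+1)|\Theta|$ and $d=2h$. Distribute the nodes $\nu=1,\dots,h$ among the elements of $\Theta$, with $p+1$ nodes for each. By Lagrange interpolation choose a polynomial curve
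\[
\theta(\mu)=(\xi(\mu),\zeta(\mu),\zeta'(\mu),Z(\mu))
\]
that takes the assigned value at each node. By adding multiples of $\prod_\nu(\mu-\nu)$ we arrange that $\xi,\zeta,\zeta'$ have degree $h$ and leading coefficients $e_1,e_2,e_3$, and that $Z$ has degree $d$ and leading coefficient $[e_3\ \cdots\ e_p]$. Since $v(e_1,e_2)=e_1$ and $v(e_1,e_3)=e_2$, we obtain
\[
V(\theta(\mu))=\mat{V_1(\mu)\\V_2(\mu)},\qquad V_1\text{ monic of degree }d,\qquad\deg V_2<d,
\]
with $p\times p$ blocks. All coefficients are rational and of polynomial bit length.

Let $A_0$ be the block companion matrix of $V_1$, let $G=[0\ \cdots\ 0\ \ I_p]^T$, and let $C_0$ list the coefficients of $V_2$. With $\Psi(\mu)=[\,I_p\ \ \mu I_p\ \cdots\ \mu^{d-1}I_p\,]^T$ we have
\begin{equation}\label{comp}
(\mu I-A_0)\Psi(\mu)=GV_1(\mu),\qquad C_0\Psi(\mu)=V_2(\mu).
\end{equation}

\emph{Step 2: the system.} Compute an integer $s$ with $\|A_0\|+(\|C_0\|+1)^2\le s\les1$. For $0<t\le1$ put
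\[
E=\mat{I&0\\0&0},\qquad A=\mat{A_0-sI&tG\\-tC_0&-t^2I_p},\qquad B=e_3 .
\]
The dimension $n=p(d+1)$ does not depend on $t$. The matrix $R=-(A+A^T)/2$ is congruent, by $\diag(I,tI)$, to
\[
\mat{sI-(A_0+A_0^T)/2&(C_0^T-G)/2\\(C_0-G^T)/2&I}>0 .
\]
So we have a pHDAE system with $R>0$. It is regular and asymptotically stable, and it has index one because the lower right block of $A$ is invertible.

The vectors $(0,u)$ show that $\gamma\le\gamma_B\le2t$. For a general vector $(x,u)$ we have $\|E(x,u)\|=\|x\|$ and $\|A(x,u)\|\ge t\|u\|-\|A_0-sI\|\|x\|$. Hence $t\les\gamma$. From now on we write $\mu=\lambda+s$, so that
\[
\lambda E-A=\mat{\mu I-A_0&-tG\\tC_0&t^2I}.
\]

\emph{Step 3: feasible $W$.} Replace the block $t^2I$ by $t^2D_*$. This perturbation has norm at most $2p\,t^2$. For each $\mu$, Corollary~\ref{cor:test} gives $w\ne0$, supported on its first two coordinates, with $(D_*V_1(\mu)+V_2(\mu))w=0$. By \eqref{comp}, the vector $(t\Psi w,\,V_1w)$ is a nonzero null vector of the perturbed pencil. Its third coordinate is $tw_3=0$, so it is annihilated by $B^H$. It thus remains a null vector under every output feedback, and $\delta_B\le2p\,t^2$.

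\emph{Step 4: infeasible $W$.} Suppose that a perturbation $\Delta=[\Delta_{ij}]$ of size $\tau t$ makes the pencil singular. We show that $1\les\tau$. At a node $\mu=\nu$ write a null vector as $(tx,u)$ with $\|(x,u)\|=1$. Then
\[
\|(\nu I-A_0)x-Gu\|\les\tau,\qquad(C_0+t^{-1}\Delta_{21})x+D(\nu)u=0,
\]
where $D=I+t^{-2}\Delta_{22}$ is a pencil in $\mu$ that does not depend on the node.

Let $w$ be the first block of $x$. Going through the block rows of the companion form in order gives $\|x-\Psi(\nu)w\|\les\tau$ and $\|u-V_1(\nu)w\|\les\tau$. Hence $1\les\|w\|+\tau$, and as in Theorem~\ref{thm:general} we may assume that $1\les\|w\|$ at all nodes. The vector $y=(u,\,(C_0+t^{-1}\Delta_{21})x)$ satisfies
\[
[D(\nu)\ \ I]y=0,\qquad\|y-V(\theta(\nu))w\|\les\tau .
\]

Let $\nu_*$ maximize $\Gamma(D(\nu))$ over the nodes. For $\theta\in\Theta$ the polynomial
\[
\varphi_\theta(\mu)=\det([D(\mu)\ \ I]V(\theta))
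\]
has degree at most $p$. By Lemma~\ref{lem:ker}, $|\varphi_\theta(\nu)|\les\tau\,\Gamma(D(\nu_*))$ at the $p+1$ nodes assigned to $\theta$. By Lagrange's formula the same bound holds at $\nu_*$, with an additional factor $(p+1)h^p\les1$. So the single matrix $Q=Q(D(\nu_*))$ satisfies $|\det QV(\theta)|\les\tau$ for all $\theta\in\Theta$. Corollary~\ref{cor:test} gives $1\les\tau$, that is, $t\les\delta(E,A)$.

\emph{Step 5: normalization.} Divide $E$ and $A$ by an integer $\kappa$ with $2\le\kappa\les1$ that bounds their norms for all $t\le1$. This divides $\gamma$, $\gamma_B$, $\delta$ and $\delta_B$ by $\kappa$. Finally, take $t=2^{-\ell^{c'}}$, with $c'$ depending only on $\alpha$ and $\eta$ and so large that $t^{-\eta}$ exceeds $2^{n^\alpha}$ and all the constants above.
\end{proof}

Consequently, the exponent two in Theorem~\ref{thm:bound} is the best that any efficient method can achieve.

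\begin{corollary}\label{cor:ph}
Fix $\alpha\in\mathbb N$ and $0<\eta\le1$. Unless P${}={}$NP, no polynomial-time algorithm computes, for every pHDAE system with $\|E\|,\|A\|\le1$, a number $\omega$ with
\[
2^{-n^\alpha}\omega^{2-\eta}\le\delta(E,A)\le\omega .
\]
The same is true for $\delta_B(E,A)$. In particular, both quantities are NP-hard to approximate within the factor $2^{n^\alpha}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:ph} with $\eta'=\eta/4$. If $W$ is infeasible, then $\omega\ge t^{1+\eta'}$. If $W$ is feasible, then $\omega^{2-\eta}\le t^{2-2\eta'}$, and so $\omega<t^{1+\eta'}$, since $2-2\eta'>(1+\eta')(2-\eta)$. The last statement is the case $\eta=1$.
\end{proof}

\begin{remark}
Take $t=1$ and the port matrix $[0\ \ I_p]^T$ in place of $B$. Output feedback then changes only the lower right block, and Steps 3 and 4 apply with $\Delta_{11}=\Delta_{12}=\Delta_{21}=0$. So it is NP-hard to decide whether some output feedback, not necessarily structure preserving, destroys the regularity of a pHDAE system. For proportional feedback this is the degeneracy phenomenon studied by Brockett and Byrnes \cite{BB}.
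\end{remark}

\section{The distance to stability}\label{sec:stable}

For Problem 3 the scaling has to be a similarity. We combine it with two ideas of Liu \cite{Liu}: quadratic equations can be encoded in the characteristic polynomial of a system with two inputs, and two trace conditions force a stable matrix to have small eigenvalues. The version needed here, which also covers derivative feedback, is proved in full.

With $g_i$ as in \eqref{sidon}, let $M=4g_q$, $d=4M$ and $k_i=M+g_i$ for $i=1,\dots,q$. For $j=1,2,3$, a sum of $j$ of the exponents $k_i$ lies in the interval $(jM,\,jM+jM/4]$. These intervals are disjoint and lie below $d$. Put
\[
\mathcal F=\Big\{\sum_iz_i\mu^{k_i}:\ z\in\C^q,\ Wz=0\Big\},\qquad
\mathcal H=\operatorname{span}\{\mu^{k_i+k_j}:\ i<j\},\qquad s=\sum_i\mu^{2k_i}.
\]
For $f_1,f_1',f_2,f_2'\in\mathcal F$ and $h_1,h_2\in\mathcal H$ consider
\begin{equation}\label{chi}
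\chi(\mu)=\det\mat{\mu^d+f_1+h_1&1+f_1'\\-s+f_2+h_2&\mu^d+f_2'} .
\end{equation}

\begin{lemma}\label{lem:nil}
\begin{itemize}
\item[i)] If $W$ is feasible, then $\chi=\mu^{2d}$ for a choice of the six polynomials with real coefficients of modulus at most two.
\item[ii)] Let $W$ be infeasible. If the coefficients of the six polynomials have modulus at most $\rho\ge1$, then some coefficient of $\chi-\mu^{2d}$ has modulus at least $1/(12\rho)$.
\end{itemize}
\end{lemma}

\begin{proof}
Expansion gives
\[
\chi-\mu^{2d}=\mu^d(f_1+f_2'+h_1)-f_2+(f_1f_2'-f_1'f_2-h_2+s)+(h_1f_2'-f_1'(h_2-s)),
\]
and the four summands involve disjoint sets of exponents.

i) Take $f_1=-f_2'=\sum z_i\mu^{k_i}$ for a sign vector with $Wz=0$, take $h_2=s-f_1^2\in\mathcal H$, and let the other polynomials be zero.

ii) Let $\kappa$ be the largest modulus of a coefficient of $\chi-\mu^{2d}$, and let $f_1=\sum z_i\mu^{k_i}$. The coefficients of $f_1+f_2'$ and of $f_2$ are bounded by $\kappa$. The exponent $2k_i$ arises only as $k_i+k_i$ and does not occur in $h_2$. The coefficient of $\mu^{2k_i}$ therefore shows that $|1-z_i^2|\le3\rho\kappa$. So each $z_i$ is within $3\rho\kappa$ of a sign $\hat z_i$. From $Wz=0$ we get $1\le|W\hat z|_\infty\le12\rho\kappa$.
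\end{proof}

\begin{theorem}\label{thm:stable}
Fix $\alpha\in\mathbb N$. From $W$ one can compute in polynomial time a rational $n\times n$ matrix $A$ and a rational number $\omega>0$ such that the following holds.
\begin{itemize}
\item[i)] If $W$ is feasible, then $\beta(I,A)\le\beta(A)\le\omega$.
\item[ii)] If $W$ is infeasible, then $\beta(A)\ge\beta(I,A)>2^{n^\alpha}\omega$.
\end{itemize}
Hence the distance to stability, of a matrix or of a matrix pair, is NP-hard to approximate within the factor $2^{n^\alpha}$.
\end{theorem}

\begin{proof}
Put $\mu=\lambda^3$ and $n=6d$. Let $A_0$ be the block companion matrix of
\[
P(\lambda)=\mat{\mu^d&1\\-s&\mu^d},
\]
and let $G=[0\ \cdots\ 0\ \ I_2]^T$ and $\Psi(\lambda)=[\,I_2\ \ \lambda I_2\ \cdots\ \lambda^{3d-1}I_2\,]^T$. For every $2\times n$ matrix polynomial $F(\lambda)$, block column elimination gives
\begin{equation}\label{cl}
\det(\lambda I-A_0+GF(\lambda))=\det(P(\lambda)+F(\lambda)\Psi(\lambda)).
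\end{equation}
Let $\mathcal L$ be the space of row vectors $b$ with $b\Psi=[\,f+h\ \ f'\,]$ for some $f,f'\in\mathcal F$ and $h\in\mathcal H$. If $F$ is constant with rows in $\mathcal L$, then \eqref{cl} equals \eqref{chi}.

Let $\Pi_1=GG^T$, and let $\Pi_3$ be the orthogonal projector with row space $\mathcal L$. It is rational and computable in polynomial time. The vectors in $\mathcal L$ vanish in the last two coordinates, so $\Pi_1\Pi_3=0$. With $\Pi_2=I-\Pi_1-\Pi_3$ and an integer $\rho\ge2$ to be chosen below, set
\[
t=\rho^{-n-4},\qquad T=t\Pi_1+\Pi_2+t^{-1}\Pi_3,\qquad A=TA_0T^{-1},\qquad\omega=nt^2 .
\]

i) By Lemma~\ref{lem:nil} there is a real $F$ with rows in $\mathcal L$ and $|F|_\infty\le2$ such that $A_0-GF$ is nilpotent. Then $A-t^2GF=T(A_0-GF)T^{-1}$ is nilpotent too, and hence a limit of stable matrices. Moreover, $\|t^2GF\|_F\le\omega$.

ii) Suppose that $\lambda(I+\Delta_E)-(A+\Delta_A)$ is stable and that $\|[\Delta_E\ \ \Delta_A]\|_F\le\rho t^2$. Split the perturbations into nine blocks with the three projectors. Conjugation by $T$ multiplies the block $\Pi_1(\cdot)\Pi_3$ by $t^{-2}$, and every other block by at most $t^{-1}$. So the perturbed pencil is similar to
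\[
\lambda I-A_0+G(F_0+\lambda F_1)+\Delta_0+\lambda\Delta_1,\qquad\|F_j\|\le\rho,\quad\|\Delta_j\|\le8\rho t,
\]
where the rows of $F_0$ and $F_1$ lie in $\mathcal L$. Let $\varphi$ be its determinant, and let $\psi$ be the determinant without $\Delta_0$ and $\Delta_1$. Expanding the determinants shows that the coefficients of $\varphi-\psi$ are $\les\rho^nt=\rho^{-4}$ in modulus. By \eqref{cl},
\[
\psi(\lambda)=\chi(\lambda^3)+\lambda\psi_1(\lambda^3)+\lambda^2\psi_2(\lambda^3)
\]
with polynomials $\psi_1,\psi_2$, where $\chi$ is the polynomial \eqref{chi} belonging to $F_0$. The entries of $(F_0+\lambda F_1)\Psi$ and the off-diagonal entries of $P$ have degree at most $8M<3d-2$. Thus $\psi$ is monic of degree $n$, and its coefficients of $\lambda^{n-1}$ and $\lambda^{n-2}$ vanish.

Let $\rho=2^{\ell^{c'}}$ with $c'$ large. Then $\varphi$ has degree $n$, its leading coefficient is close to one, and its roots satisfy
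\[
\Big|\sum_j\lambda_j\Big|\les\rho^{-4},\qquad\Big|\sum_j\lambda_j^2\Big|\les\rho^{-4}.
\]
All real parts are negative, so the first estimate gives $|\Re\lambda_j|\les\rho^{-4}$. The second then gives
\[
\sum_j(\Im\lambda_j)^2=\sum_j(\Re\lambda_j)^2-\Re\sum_j\lambda_j^2\les\rho^{-4}.
\]
Hence $|\lambda_j|\les\rho^{-2}$, and in particular $|\lambda_j|\le1$. All coefficients of $\varphi$ except the leading one are therefore $\les\rho^{-2}$. The same follows for $\psi$, and for $\chi$, whose coefficients are among those of $\psi$. Lemma~\ref{lem:nil} yields $\rho^{-1}\les\rho^{-2}$, which is false for large $c'$.

So $\beta(I,A)\ge\rho t^2$. It remains to take $c'$ so large that also $\rho>n2^{n^\alpha}$.
\end{proof}

\begin{remark}
The theorem also holds for the distance to the nilpotent matrices and for stability in discrete time. Use the matrix $A/t$. In case i) it is within $nt$ of a nilpotent matrix. In case ii), a perturbation of size $\rho t$ that moves its spectrum into the closed unit disc leads to a polynomial $\varphi$ with $|\lambda_j|\le t$, and the end of the proof applies unchanged.
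\end{remark}

\section{Concluding Remarks}

The distance to singularity and the distance to stability have been shown to be NP-hard to approximate within exponential factors. Unless P${}={}$NP, no efficient method for these problems can come with a global guarantee of that accuracy. For pHDAE systems under general perturbations, a singular value determines the logarithm of the distance to singularity up to a factor two and an additive constant, and this factor is optimal. The same is true for the best distance attainable by structure preserving output feedback.

Two questions are left open. We do not know whether an enclosure with exponent two can be computed efficiently for general pencils. Also, only Theorem~\ref{thm:general} is proved for entries of polynomial magnitude. The instances in Theorems~\ref{thm:ph} and~\ref{thm:stable} have entries of polynomial bit length.

\section*{Appendix}

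\textbf{Proof of Lemma~\ref{lem:pad}.}
For a set $I\subset\{1,\dots,m\}$ with $k$ elements, let $q_I$ be the minor of $Q$ with columns $I$, and let $s(I)$ be the sum of the elements of $I$. By the Cauchy--Binet formula, $\sum_I|q_I|^2=1$.

\emph{Step 1.} For $j\ge0$ let $I_j$ maximize $|q_I|\rho^{js(I)}$. This maximum is at least $2^{-m/2}$. Comparing the maximality conditions for two indices shows that $s(I_j)$ is nondecreasing in $j$. It takes values in $\{1,\dots,m^2\}$. Looking at the even indices $0,2,\dots,2m^2$, we find an odd $j<2m^2$ with $s(I_{j-1})=s(I_{j+1})$. Then $I=I_{j-1}$ is a maximizer for both $j-1$ and $j+1$.

\emph{Step 2.} Let $\tilde Q=Q\diag(\rho^j,\rho^{2j},\dots,\rho^{mj})$, let $\tilde Q_I$ be its submatrix with columns $I$, and put $Y=\tilde Q_I^{-1}\tilde Q$. We have $|\det\tilde Q_I|=|q_I|\rho^{js(I)}\ge2^{-m/2}$. Index the rows of $Y$ by $I$. Its columns in $I$ form the identity. For $i\in I$ and $l\notin I$, Cramer's rule shows that $\pm Y_{il}$ is the quotient of the minors of $\tilde Q$ with columns $(I\setminus\{i\})\cup\{l\}$ and $I$. Maximality at $j\pm1$ gives $|Y_{il}|\rho^{\pm(l-i)}\le1$ for both signs. Hence $|Y_{il}|\le1/\rho$.

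\emph{Step 3.} Let $U$ be the $m\times k$ matrix with entries $i^{l-1}$, so that $QZ_j=\tilde Q_IYU$. The rows $I$ of $U$ form a Vandermonde matrix $U_I$, whose determinant is a nonzero integer. By Step 2, $|YU-U_I|_\infty\le m^m/\rho$, and the entries of both matrices are bounded by $m^m$. Therefore
\[
|\det YU-\det U_I|\le k\cdot k!\,(m^m)^k/\rho\le m^{m^2+m+1}/\rho\le\tfrac12 .
\]
It follows that $|\det QZ_j|\ge2^{-m/2-1}\ge2^{-m}$. \qed

\end{document}
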